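\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\ma}{{\mathfrak A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\G}{{\cal G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\lko}{L_{\kappa\omega}}
\newcommand{\lkk}{L_{\kappa\kappa}}
\newcommand{\lio}{L_{\infty\omega}}
\newcommand{\lii}{L_{\infty\infty}}
\newcommand{\LS}[1]{\mbox{\rm LS}(#1)}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\se}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\proof{\noindent {\bf Proof.}\hspace{1mm} }
\def\qed{$\Box$\medbreak }

\title{Incompatible Extensions of Infinitary Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
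We prove in ZFC that if \(\kappa>\omega\) is weakly compact, then none of the
\((\kappa,\kappa)\)-compact extensions of \(\lkk\) with the L\"owenheim-Skolem
property down to \(<\kappa\) is the strongest. Shelah and V\"a\"an\"anen proved this
from a diamond principle and \(2^\kappa=\kappa^+\). Each of our incompatible logics
adds one binary Lindst\"om quantifier to \(\lkk\). If \(0^\#\) does not exist,
order-type quantifiers suffice. At an extendible cardinal, on the other hand, global
choice yields an extension which is maximal.
\end{abstract}

Lindstr\"om's Theorem \cite{Lin69} says that first order logic contains every logic
which is countably compact and has the L\"owenheim-Skolem property. At a weakly
compact cardinal \(\kappa\) the logics \(\lko\) and \(\lkk\) have counterparts of both
properties, and Barwise \cite{Bar74} asked for a strongest logic of this kind. Shelah
and V\"a\"an\"anen \cite{ShVa05} showed that there is none among the extensions of
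\(\lko\), if the L\"owenheim-Skolem property is taken down to \(\kappa\). For
\(\lkk\), and for the L\"owenheim-Skolem property down to \(<\kappa\), they needed two
assumptions beyond ZFC (Theorem~\ref{sv}).

We remove both assumptions (Corollary~\ref{maincor}). In fact we find a proper class
of pairwise incompatible logics at every weakly compact cardinal (Theorem~\ref{main}).
Our quantifiers depend on the universe of the model, whereas the order-type
quantifiers of \cite{ShVa05} give logics closed under relativization. We obtain
examples of the latter kind, again at every weakly compact cardinal, if \(0^\#\) does
not exist (Theorem~\ref{rel}). Finally, we show that ``strongest'' cannot in general be
replaced by ``maximal'' (Proposition~\ref{max}).

Logics are understood as in \cite[Chapter II]{BarFef85} and are closed under negation
and conjunction. Throughout, \(\kappa\) is an uncountable weakly compact cardinal. A
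theory is \(\kappa\){\em -satisfiable} if all its subsets of size \(<\kappa\) have
models. A logic is \((\kappa,\kappa)\){\em -compact} if all its
\(\kappa\)-satisfiable theories of size \(\kappa\) have models. It has \(\LS{\mu}\),
respectively \(\LS{<\mu}\), if each of its satisfiable sentences has a model of size
\(\le\mu\), respectively \(<\mu\). An extension of \(\cL\) with a given property is
{\em strongest} if every extension of \(\cL\) with that property is a sublogic of it.
We write \(\bL\) for the constructible universe and \(\bL_\alpha\) for its levels.

The principle \(\diamondsuit(\mbox{WC})\) asserts that some sequence
\(\la A_\alpha:\alpha<\kappa\ra\) guesses each \(A\se\kappa\), in the sense that
\(\{\alpha:A\cap\alpha=A_\alpha\}\) lies outside the weakly compact ideal.

\begin{thm}\label{sv} {\rm\cite{ShVa05}}
If \(\diamondsuit(\mbox{\rm WC})\) holds at \(\kappa\) and \(2^\kappa=\kappa^+\), then
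no \((\kappa,\kappa)\)-compact extension of \(\lkk\) with \(\LS{<\kappa}\) is
strongest.
\end{thm}

According to a remark of Hyttinen reported in \cite{ShVa05}, the conclusion also holds
for every measurable \(\kappa\). The diamond assumption is a real restriction: by a
result of Woodin, even diamond on the regular cardinals can fail at a weakly compact
cardinal (see \cite{DzHa06}). The later Lindstr\"om theorems for infinitary logics in
\cite{She12} and \cite{VaVe24} are based on other model-theoretic properties.

We begin with a criterion for compactness which involves no guessing.

\begin{dfn}
A {\em quantifier} is a class \(K\) of structures \(\la A,R\ra\), \(R\se A^2\), closed
under isomorphisms. The logic \(\lkk(Q,K)\) is obtained by adding a symbol \(Q\) to
\(\lkk\) with the \(K\){\em -interpretation}
\[\ma\models Qxy\,\phi(x,y,\vec c)\iff
\la A,\{\la a,b\ra:\ma\models\phi(a,b,\vec c)\}\ra\in K.\]
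A {\em closed model} is a transitive set which is closed under \(\omega\)-sequences and
satisfies a fixed, sufficiently large finite part of ZFC. A closed model \(N\) is
{\em correct} for a definable class \(K\) if \(K^N=K\cap N\).
\end{dfn}

These are generalized quantifiers in the sense of Lindstr\"om \cite{Lin66}. We identify
a class \(K\) of transitive sets with the quantifier consisting of all isomorphic
copies of the structures \(\la D,\in\ra\), \(D\in K\). The Mostowski collapse is
absolute, so a closed model which is correct for the class is correct for the
quantifier. After renaming symbols, we may always assume that an \(\lkk(Q)\)-theory of
size \(\le\kappa\) is a subset of \(V_\kappa\).

For a single quantifier the next lemma is a standard absoluteness argument; compare
\cite[Lemma 4]{ShVa05}. The version for a sequence will be used in Theorem~\ref{rel}.

\begin{lem}\label{abs}
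Suppose the quantifiers \(K_i\), \(i<\omega\), are uniformly definable from a
parameter \(p\in V_\kappa\), and each closed model containing \(p\) is correct for all
but finitely many \(K_i\). Then for all but finitely many \(i\):
\begin{enumerate}
\item \(\lkk(Q,K_i)\) has \(\LS{<\kappa}\).
\item Every \(\kappa\)-satisfiable \(\lkk(Q,K_i)\)-theory of size \(\le\kappa\) has a
model of size \(\le\kappa\).
\end{enumerate}
In particular, 1 and 2 hold for any quantifier definable from \(p\) for which all
closed models containing \(p\) are correct.
\end{lem}

\proof We use the following fact, proved by induction on subformulas.

\begin{quote}
\((*)\) Let \(N\) be a closed model containing \(\phi\), \(\ma\) and all assignments of
the variables of \(\phi\) in \(\ma\). If \(N\) interprets \(Q\) by \(K\cap N\), then
\(\ma\models\phi\) holds in \(N\) if and only if it holds in the
\(K\)-interpretation.
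\end{quote}

Suppose 1 fails for all \(i\) in an infinite set \(I\). For \(i\in I\) let \(\phi_i\)
be a counterexample and \(\ma_i\) a model of it. Choose an infinite \(\theta<\kappa\)
such that \(p\) and all \(\phi_i\) are in \(H(\theta^+)\). Choose \(\eta\) with
\(\cf(\eta)>\theta\) such that \(V_\eta\) is a closed model, contains the \(\ma_i\),
and reflects the definition of satisfaction. Let \(X\prec V_\eta\) have size
\(2^\theta\), contain the \(\ma_i\), and be closed under \(\theta\)-sequences. The
transitive collapse \(\pi:X\to N\) is the identity on \(H(\theta^+)\). The closed model
\(N\) is correct for some \(K_i\), \(i\in I\). By \((*)\), \(\pi(\ma_i)\) is a model of
\(\phi_i\) of size \(<\kappa\), a contradiction.

Now suppose 1 holds but 2 fails for all \(i\) in an infinite set \(I\), with
counterexamples \(T_i\se V_\kappa\). We may assume that \(V_\kappa\) is correct for all
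\(K_i\), \(i\in I\). By 1 and \((*)\), it is true in
\(\la V_\kappa,\in,T_i\ra_{i\in I}\) that every set included in \(T_i\) has a model in
the \(K_i\)-interpretation. Apply weak compactness to the \(\lkk\)-elementary diagram
of this structure, with a constant for a new ordinal. Since
\(\kappa^{<\kappa}=\kappa\), we get an \(\lkk\)-elementary extension
\(\la N,\in,T^*_i\ra_{i\in I}\) such that \(N\) is transitive, \(|N|=\kappa\),
\(\kappa\in N\) and \(N^{<\kappa}\se N\). Then \(T_i=T_i^*\cap V_\kappa\) is an element
of \(N\), so it has a model in the sense of \(N\). For some \(i\in I\) the model \(N\)
is correct for \(K_i\). By \((*)\), this \(T_i\) has a model of size \(\le\kappa\), a
contradiction.

For the last assertion take a constant sequence. \qed

Our plan is to define a quantifier for which all closed models are correct, but which
can be changed at one cardinal \(\lambda\) without making any new sentence
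satisfiable. We take \(\lambda\) of cofinality \(\omega\). Then every subset of
\(V_\lambda\) is a countable union of elements of \(V_\lambda\), and closed models
compute countable unions correctly. The quantifier will be the limit of a non-monotone
induction, and the changed quantifier will be an earlier stage of the same induction.

A {\em base} is a transitive set \(D\) whose rank \(\delta\) has cofinality \(\omega\)
and which contains all its countable subsets of rank \(<\delta\). If \(\xi<\delta\) has
cofinality \(\omega\), then \(D\cap V_\xi\) is a base of rank \(\xi\). For a base \(D\)
and a set \(E\) let
\[D^+=\Bigl\{\,\bigcup_{n<\omega}x_n : x_0,x_1,\ldots\in D\Bigr\},\qquad
D[E]=\la D^+,\in,E\cap D^+\ra.\]
The vocabulary of \(D[E]\) is \(\{\in,P\}\). If \(\cf(\xi)=\omega\), then \(V_\xi\) is
a base and \(V_\xi^+=V_{\xi+1}\).

\begin{dfn}\label{K}
By recursion on the ordinals \(\delta\) of cofinality \(\omega\) we define a set
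\(K_\delta\) of bases of rank \(\delta\). Say that a base \(D\) of rank \(\delta\)
{\em reflects relative to} \(E\) if every \(\lio\)-sentence \(\sigma\in D\) which is
true in \(D[E]\) is true in \((D\cap V_\xi)[K_\xi]\) for some \(\xi<\delta\) of
cofinality \(\omega\). Let
\[\begin{array}{lcl}
E^\delta_0&=&\emptyset,\\
E^\delta_{\gamma+1}&=&E^\delta_\gamma\cup\{D: D\mbox{ is a base of rank }\delta
\mbox{ reflecting relative to }E^\delta_\gamma\},\\
E^\delta_\gamma&=&\bigcup_{\beta<\gamma}E^\delta_\beta\quad\mbox{for limit }\gamma.
\end{array}\]
This increasing sequence of subsets of \(V_{\delta+1}\) is eventually constant. Its
final value is \(K_\delta\). From now on \(K=\bigcup_\delta K_\delta\).
\end{dfn}

\begin{lem}\label{correct}
Every closed model is correct for \(K\).
\end{lem}

\proof Let \(N\) be a closed model. Having cofinality \(\omega\) and being a base are
absolute for \(N\), and so are the syntax and semantics of \(\lio\). If \(D\in N\) is a
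base, then \((D^+)^N=D^+\se N\). Hence
\begin{equation}\label{local}
D[E]=D[E\cap N]\quad\mbox{for every set }E.
\end{equation}
We show \(K_\delta^N=K_\delta\cap N\) by induction on \(\delta\in N\). By (\ref{local})
and the induction hypothesis, \(N\) computes the structures \((D\cap V_\xi)[K_\xi]\),
\(\xi<\delta\), correctly. By (\ref{local}) and a second induction,
\((E^\delta_\gamma)^N=E^\delta_\gamma\cap N\) for all \(\gamma\in N\).

Let \(\gamma\in N\) be a stage at which the sequence has become constant in \(N\). Then
\(K_\delta^N=E^\delta_\gamma\cap N=E^\delta_{\gamma+1}\cap N\). By (\ref{local}), the
set \(E^\delta_{\beta+1}\cap N\) is determined by \(E^\delta_\beta\cap N\), by a rule
which does not depend on \(\beta\). This is true also for \(\beta\notin N\). So
\(E^\delta_\beta\cap N=E^\delta_\gamma\cap N\) for all \(\beta\ge\gamma\), and
\(K_\delta\cap N=K_\delta^N\). \qed

\begin{lem}\label{transl}
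\begin{enumerate}
\item Suppose \(\lambda=\beth_\lambda\) and \(\cf(\lambda)=\omega\). Then a base has
size \(\lambda\) if and only if it has rank \(\lambda\). In particular, the \(K\)- and
\(K_\lambda\)-interpretations agree in models of size \(\lambda\).
\item Suppose \(\mu\) is an infinite cardinal and \(\phi\in V_\mu\) is a sentence of
\(\lii(Q)\). There is an \(\lio\)-sentence \(\sigma\) of hereditary size
\(\le|V_\mu|\) with the following property. If \(\cf(\xi)=\omega\) and \(E\) is a set
of bases of rank \(\xi\), then \(V_\xi[E]\models\sigma\) if and only if
\(\xi=\beth_\xi>\mu\) and \(\phi\) has a model of size \(\xi\) in the
\(E\)-interpretation.
\end{enumerate}
\end{lem}

\proof 1. A base \(D\) of rank \(\delta\) has elements of every rank below \(\delta\).
Thus \(|\delta|\le|D|\le|V_\delta|\), which settles the cases \(\delta\le\lambda\). If
\(\delta>\lambda\), then \(D\) contains all countable subsets of \(D\cap V_\lambda\),
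so \(|D|\ge\lambda^\omega>\lambda\).

2. The universe of \(V_\xi[E]\) is \(V_{\xi+1}\), in which \(V_\xi\) is first order
definable. We can name each set \(a\se V_\mu\) by the \(\lio\)-formula
\[\chi_a(x):\qquad\forall y\Bigl(y\in x\leftrightarrow\bigvee_{b\in a}\chi_b(y)\Bigr).\]
We express \(\xi=\beth_\xi>\mu\) by saying that \(\mu\in V_\xi\) and that there is a
bijection between \(V_\xi\) and its ordinals.

Assume this holds. The symbols and variables of \(\phi\) are in \(V_\mu\). So a
structure with universe \(V_\xi\) for the vocabulary of \(\phi\) is coded by one set
\(m\se V_\xi\), and every assignment \(s\) of the variables of \(\phi\) is a subset of
\(V_\xi\). For each subformula \(\psi\) of \(\phi\) we write a formula \(\psi^*(m,s)\)
which says that \(s\) satisfies \(\psi\) in \(m\) in the \(E\)-interpretation. For
atomic \(\psi\) we use the formulas \(\chi_a\) to name the symbols and variables of
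\(\psi\). The translation commutes with the connectives. If \(Z\) is a set of
variables, \((\exists Z\,\psi)^*\) says that \(\psi^*(m,s')\) holds for some assignment
\(s'\) agreeing with \(s\) outside \(Z\). Finally, \((Qxy\,\psi)^*\) says that there are
\(D\) with \(P(D)\) and a bijection \(f:V_\xi\to D\) such that for all
\(a,b\in V_\xi\)
\[f(a)\in f(b)\leftrightarrow\psi^*(m,s[a/x,b/y]).\]
All such \(D\) and \(f\) belong to \(V_{\xi+1}\). Let \(\sigma\) say that
\(\xi=\beth_\xi>\mu\) and that \(\phi^*(m,s)\) holds for some structure \(m\) and
assignment \(s\). \qed

Let \(\G\) be the class of cardinals \(\lambda=\beth_\lambda\) of cofinality \(\omega\)
such that \(V_\lambda\) reflects relative to \(K_\lambda\).

\begin{lem}\label{twin}
\begin{enumerate}
\item \(\G\) is a proper class, and \(\G\cap\kappa\) is unbounded in \(\kappa\).
\item For each \(\lambda\in\G\) there is a proper subset \(K'_\lambda\) of
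\(K_\lambda\) with the following property. Suppose \(\mu<\lambda\) is an infinite
cardinal and the \(\lii(Q)\)-sentence \(\phi\in V_\mu\) has a model of size \(\lambda\)
in the \(K_\lambda\)- or in the \(K'_\lambda\)-interpretation. Then \(\phi\) has, in
the \(K\)-interpretation, a model of size strictly between \(\mu\) and \(\lambda\).
\end{enumerate}
\end{lem}

\proof 1. Let \(\Omega\) be \(\kappa\) or the class of all ordinals. For an
\(\lio\)-sentence \(\sigma\in V_\Omega\) let \(g(\sigma)\) be the least \(\xi<\Omega\)
of cofinality \(\omega\) with \(V_\xi[K_\xi]\models\sigma\), or \(0\) if there is none.
The cardinals \(\lambda=\beth_\lambda<\Omega\) such that \(g(\sigma)<\lambda\) for all
\(\sigma\in V_\lambda\) are closed and unbounded in \(\Omega\). Let \(\lambda\) be one
of them of cofinality \(\omega\). If \(\sigma\in V_\lambda\) holds in
\(V_\lambda[K_\lambda]\), then it holds in \(V_\xi[K_\xi]\) for
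\(\xi=g(\sigma)<\lambda\). So \(\lambda\in\G\).

2. The base \(V_\lambda\) reflects relative to the final value \(K_\lambda\) of the
sequence in Definition~\ref{K}. Hence \(V_\lambda\in K_\lambda\), and there is a unique
\(\gamma\) with \(V_\lambda\in E^\lambda_{\gamma+1}\setminus E^\lambda_\gamma\). Put
\[K'_\lambda=E^\lambda_\gamma.\]
Then \(V_\lambda\in K_\lambda\setminus K'_\lambda\), and \(V_\lambda\) reflects
relative to both \(K_\lambda\) and \(K'_\lambda\). Given \(\mu\) and \(\phi\), let
\(\sigma\in V_\lambda\) be as in Lemma~\ref{transl}. It is true in
\(V_\lambda[K_\lambda]\) or in \(V_\lambda[K'_\lambda]\), and therefore in
\(V_\xi[K_\xi]\) for some \(\xi<\lambda\) of cofinality \(\omega\). By both parts of
Lemma~\ref{transl}, \(\xi>\mu\) and \(\phi\) has a model of size \(\xi\) in the
\(K\)-interpretation. \qed

For a set \(\Lambda\se\G\) let \(K^\Lambda\) result from \(K\) by replacing
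\(K_\lambda\) with \(K'_\lambda\) for each \(\lambda\in\Lambda\). By
Lemma~\ref{transl}, the \(K^\Lambda\)-interpretation agrees with the
\(K'_\lambda\)-interpretation in models of size \(\lambda\in\Lambda\), and with the
\(K\)-interpretation in all other models.

\begin{thm}\label{main}
Suppose \(\kappa>\omega\) is weakly compact. For each set \(\Lambda\se\G\) the logic
\(\cL_\Lambda=\lkk(Q,K^\Lambda)\) is \((\kappa,\kappa)\)-compact and has
\(\LS{<\kappa}\). Moreover:
\begin{enumerate}
\item If \(\lambda<\lambda'\) are in \(\G\), then no logic with \(\LS{<\lambda}\)
extends both \(\cL_{\{\lambda\}}\) and \(\cL_{\{\lambda'\}}\).
\item No \((\kappa,\kappa)\)-compact logic extends both \(\cL_\emptyset\) and
\(\cL_{\G\cap\kappa}\).
\end{enumerate}
\end{thm}

\proof By Lemma~\ref{correct}, both conclusions of Lemma~\ref{abs} hold for \(K\). For
an infinite cardinal \(\mu<\kappa\) let \(\psi_\mu\) be the \(\lkk\)-sentence which
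says that there are more than \(\mu\) elements.
\medskip

\noindent{\bf Claim 1.} Suppose \(\phi\in V_\mu\) and \(\phi\wedge\psi_\mu\) has a
model in the \(K^\Lambda\)-interpretation. Then some structure of size \(<\kappa\) is a
model of \(\phi\wedge\psi_\mu\) in both the \(K\)- and the
\(K^\Lambda\)-interpretation.
\medskip

First, \(\phi\wedge\psi_\mu\) has a model in the \(K\)-interpretation. If the size of
the given model is in \(\Lambda\), this follows from Lemma~\ref{twin}; otherwise the
given model will do. Let \(\ma\) be a model of \(\phi\wedge\psi_\mu\) in the
\(K\)-interpretation of least possible size. Then \(|A|<\kappa\) by Lemma~\ref{abs}, and
\(|A|\notin\G\) by Lemma~\ref{twin} and minimality. So the two interpretations agree in
\(\ma\).
\medskip

\noindent{\bf Claim 2.} \(\cL_\Lambda\) has \(\LS{<\kappa}\).
\medskip

Given a satisfiable \(\phi\), choose \(\mu<\kappa\) with \(\phi\in V_\mu\). Either
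\(\phi\) has a model of size \(\le\mu\), or Claim 1 applies.
\medskip

\noindent{\bf Claim 3.} \(\cL_\Lambda\) is \((\kappa,\kappa)\)-compact.
\medskip

Let \(T\se V_\kappa\) be \(\kappa\)-satisfiable in the \(K^\Lambda\)-interpretation.
Suppose first that \(T\cup\{\psi_\mu:\mu<\kappa\}\) is also \(\kappa\)-satisfiable. By
Claim 1 it is \(\kappa\)-satisfiable in the \(K\)-interpretation. By Lemma~\ref{abs} it
has a model of size exactly \(\kappa\) in that interpretation. As \(\kappa\notin\G\),
this is a model of \(T\) in the \(K^\Lambda\)-interpretation.

Otherwise there is \(\mu<\kappa\) such that some subset of \(T\) of size \(<\kappa\)
implies \(\neg\psi_\mu\). Then \(T\cup\{\neg\psi_\mu\}\) is \(\kappa\)-satisfiable. In
models of size \(\le\mu\) we can replace \(K^\Lambda\) by the set
\(p=K^\Lambda\cap H(\mu^+)\in V_\kappa\). Lemma~\ref{abs}, applied to the quantifier
\(p\), gives a model of \(T\cup\{\neg\psi_\mu\}\). This proves the Claim.
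\medskip

Suppose now that a logic extends both \(\cL_\Lambda\) and \(\cL_{\Lambda'}\). It has a
sentence \(\phi\) which says that \(\la A,R\ra\) belongs to exactly one of the
quantifiers \(K^\Lambda\) and \(K^{\Lambda'}\). The sizes of the models of \(\phi\) are
precisely the elements of the symmetric difference of \(\Lambda\) and \(\Lambda'\). In
case 1 they are \(\lambda\) and \(\lambda'\), so \(\LS{<\lambda}\) fails. In case 2
they form an unbounded subset of \(\kappa\), so
\(\{\phi\}\cup\{\psi_\mu:\mu<\kappa\}\) is \(\kappa\)-satisfiable and has no model. \qed

As \(\G\) is a proper class, we obtain:

\begin{cor}\label{maincor}
For every weakly compact \(\kappa>\omega\), no \((\kappa,\kappa)\)-compact extension of
\(\lkk\) with \(\LS{<\kappa}\) is strongest. This remains true if \(\lkk\) is replaced
by \(\lko\), if \(\LS{<\kappa}\) is replaced by \(\LS{\mu}\) for any \(\mu\ge\kappa\),
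or if one of the two properties is dropped.
\end{cor}

In the above proof it matters that \(Q\) speaks only about structures on the whole
universe. We now turn to logics closed under relativization. As in \cite{ShVa05}, a
class \(Y\) of ordinals determines an {\em order-type quantifier}, consisting of all
\(\la A,R\ra\) such that \(R\) well-orders its field in a type belonging to \(Y\). For
classes of ordinals, \(\lkk(Q,Y)\) and ``\(Y\)-interpretation'' will refer to this
quantifier. It does not depend on \(A\), so \(\lkk(Q,Y)\) is closed under
relativization.

We need two theorems of Jensen (\cite{Jen72}, \cite{DeJe75}; see also \cite{Dev84}).
\begin{itemize}
\item {\em Global square.} There is a sequence \(\la C_\alpha\ra\), definable in
\(\bL\) without parameters and indexed by the limit ordinals singular in \(\bL\), such
that \(C_\alpha\) is club in \(\alpha\), \(\otp(C_\alpha)<\alpha\), and each limit
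point \(\beta<\alpha\) of \(C_\alpha\) is singular in \(\bL\) with
\(C_\beta=C_\alpha\cap\beta\).
\item {\em Covering.} If \(0^\#\) does not exist, then every limit ordinal
\(\alpha\ge\omega_2\) with \(\cf(\alpha)<|\alpha|\) is singular in \(\bL\), and
\((\mu^+)^{\bL}=\mu^+\) for every singular cardinal \(\mu\).
\end{itemize}
The function \(n\) in the next proof, and its use together with covering, are due to
S.~Friedman \cite{Fri99,Fri02}.

\begin{lem}\label{colours}
Suppose \(0^\#\) does not exist. There is a recursive sequence of pairwise
contradictory first order sentences \(\sigma_k\), \(k<\omega\), such that for
infinitely many \(k\) there is a strong limit cardinal \(\mu>\kappa\) of cofinality
\(\kappa\) with \(\bL_{\mu^+}\models\sigma_k\).
\end{lem}

\proof For limit \(\alpha\) let \(n(\alpha)=0\) if \(\alpha\) is regular in \(\bL\),
and \(n(\alpha)=n(\otp(C_\alpha))+1\) otherwise. Let
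\[S_k=\{\alpha:\cf(\alpha)=\kappa\mbox{ and }n(\alpha)\ge k\}.\]
We show by induction that \(S_k\) is stationary in every ordinal of cofinality at least
\(\kappa^{+(2k+1)}\). This is clear for \(k=0\). Assume it for \(k\), put
\(\tau=\kappa^{+(2k+1)}\), and let \(C\) be club in an ordinal of cofinality at least
\(\tau^{++}\). Choose a limit point \(\beta>\tau^+\) of \(C\) of cofinality \(\tau\).
By covering, \(C_\beta\) is defined. Let \(\la\alpha_\iota:\iota<\otp(C_\beta)\ra\) be
its increasing enumeration. The \(\iota\) with \(\alpha_\iota\in C\) form a club in an
ordinal of cofinality \(\tau\), so one of them is in \(S_k\). For this \(\iota\) we have
\(\otp(C_{\alpha_\iota})=\iota\), whence \(\alpha_\iota\in C\cap S_{k+1}\).

By the reflection theorem there is a closed unbounded class of strong limit cardinals
\(\mu>\kappa\) such that the definitions of \(\la C_\alpha\ra\) and \(n\) are absolute
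between \(\bL_\mu\) and \(\bL\). By the above, \(n\) takes infinitely many values on the
members of this class of cofinality \(\kappa\). Let \(\mu\) be such a member. By
covering, \(\mu\) is the largest cardinal of \(\bL_{\mu^+}\), and
\(C_\mu\in\bL_{\mu^+}\). Since \(\cf(\mu)>\omega\), \(C_\mu\) is the only club
\(c\se\mu\) with \(c\cap\alpha=C_\alpha\) for all limit points \(\alpha<\mu\) of \(c\).

Let \(\sigma_k\) say that there is a largest cardinal \(\mu\), that there is exactly
one such club \(c\), and that \(k\) is the unique value of \(n\) at \(\otp(c)\), where
\(C_\alpha\) and \(n\) are computed in \(\bL_\mu\). For \(\mu\) as above,
\(\bL_{\mu^+}\models\sigma_k\) if and only if \(n(\mu)=k+1\). \qed

If the ordinal \(\xi\) is not a cardinal in \(\bL\), let \(\beta(\xi)\) be the least
\(\beta>\xi\) such that \(\bL_\beta\) satisfies ZF without the power set axiom and
\(\xi\) is not a cardinal in \(\bL_\beta\). Call such a \(\xi\) {\em critical} if
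\(\bL_\xi\) has a largest cardinal and this remains a cardinal in
\(\bL_{\beta(\xi)}\). Let
\[Y_k=\{\xi:\xi\mbox{ is critical and }\bL_\xi\models\sigma_k\}.\]
The next lemma rests on the familiar fact that collapsing levels cannot decrease
infinitely often, which is used for instance in \cite{FoMa01}.

\begin{lem}\label{finite}
Let \(N\) be a closed model. Then \(Y_k^N\se Y_k\) for all \(k\), and
\(\bigcup_k\bigl((Y_k\cap N)\setminus Y_k^N\bigr)\) is a finite set of cardinals of
\(\bL^N\). In particular, \(N\) is correct for all but finitely many \(Y_k\).
\end{lem}

\proof Let \(\bL^N=\bL_\gamma\). If \(\xi<\gamma\) is not a cardinal in
\(\bL_\gamma\), then \(N\) computes \(\beta(\xi)\) correctly, so \(\xi\in Y_k^N\) if and
only if \(\xi\in Y_k\). No cardinal of \(\bL_\gamma\) is in \(Y_k^N\). Since the
\(Y_k\) are pairwise disjoint, it remains to show that only finitely many cardinals of
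\(\bL_\gamma\) are critical.

Let \(\xi<\xi'\) be two of them. Note that \(\beta(\xi)>\gamma\). The largest cardinal
\(\rho\) of \(\bL_{\xi'}\) satisfies \(\xi\le\rho<\gamma\). We claim that \(\rho\) is
not a cardinal in \(\bL_{\beta(\xi)}\). This is clear if \(\rho=\xi\). If \(\rho>\xi\)
were a cardinal in \(\bL_{\beta(\xi)}\), then condensation in \(\bL_{\beta(\xi)}\)
would put a map collapsing \(\xi\) into \(\bL_\rho\se\bL_\gamma\), which is impossible.
But \(\rho\) is a cardinal in \(\bL_{\beta(\xi')}\), as \(\xi'\) is critical. Hence
\(\beta(\xi')<\beta(\xi)\). So \(\beta\) is strictly decreasing on the critical
cardinals of \(\bL_\gamma\), and there are only finitely many. \qed

\begin{thm}\label{rel}
Suppose \(0^\#\) does not exist and \(\kappa>\omega\) is weakly compact. There are
classes of ordinals \(Y\) and \(Y'\) such that \(\lkk(Q,Y)\) and \(\lkk(Q,Y')\) are
\((\kappa,\kappa)\)-compact and have \(\LS{<\kappa}\), but have no common extension
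with \(\LS{\kappa}\). Thus there is no strongest \((\kappa,\kappa)\)-compact extension
of \(\lkk\) with \(\LS{<\kappa}\) among the logics closed under relativization.
\end{thm}

\proof By Lemmas~\ref{abs}, \ref{colours} and \ref{finite} we can fix \(k\) and a strong
limit cardinal \(\mu>\kappa\) of cofinality \(\kappa\) such that
\(\bL_{\mu^+}\models\sigma_k\) and both conclusions of Lemma~\ref{abs} hold for
\(Y=Y_k\). Note that \(\mu^{<\kappa}=\mu\).
\medskip

\noindent{\bf Claim.} There is a non-empty finite set \(F\) of cardinals of \(\bL\)
above \(\mu\) such that \(\lkk(Q,Y\cup F)\) has \(\LS{<\kappa}\).
\medskip

Choose \(\eta>\mu^+\) of cofinality \(\ge\kappa\) such that \(V_\eta\) is a closed
model which reflects the formulas ``\(\xi\) is a cardinal in \(\bL\)'' and ``\(\phi\)
has a model in the \((Y\cup F)\)-interpretation'', with \(\xi\), \(\phi\) and \(F\) as
free variables. Let \(X\prec V_\eta\) be such that \(|X|=\mu\), \(\mu+1\se X\) and
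\(X^{<\kappa}\se X\). Then \(V_\kappa\se X\). Let \(\pi:X\to N\) be the transitive
collapse, and put
\[\bar F=(Y\cap N)\setminus Y^N,\qquad F=\pi^{-1}[\bar F].\]
By Lemma~\ref{finite}, \(F\) is a finite set of cardinals of \(\bL\). So \(F\in X\) and
\(\pi(F)=\bar F\). The map \(\pi\) fixes all ordinals \(\le\mu\), and no element of
\(Y\) is a cardinal in \(\bL\). Hence \(F\) lies above \(\mu\).

To see that \(F\ne\emptyset\), let \(\delta=\pi(\mu^+)\). Then
\(\bL_\delta\prec\bL_{\mu^+}\), so \(\bL_\delta\models\sigma_k\) and \(\mu\) is the
largest cardinal of \(\bL_\delta\). Since \(\mu<\delta<\mu^+=(\mu^+)^{\bL}\), the
ordinal \(\delta\) is critical. Thus \(\delta\in Y\). But \(\delta\) is a cardinal in
\(N\), so \(\delta\in\bar F\).

Suppose \(\phi\in V_\kappa\) has a model in the \((Y\cup F)\)-interpretation. By
elementarity, \(\phi\) has a model in the sense of \(N\) when \(Q\) is interpreted by
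\(Y^N\cup\bar F=Y\cap N\). By \((*)\), it has a model in the \(Y\)-interpretation, and
hence one of size \(<\kappa\). In a model of this size the \(Y\)- and
\((Y\cup F)\)-interpretations agree. The Claim follows.
\medskip

Let \(Y'=Y\cup F\). The \(Y\)- and \(Y'\)-interpretations agree in all models of size
\(\le\kappa\). If a theory of size \(\kappa\) is \(\kappa\)-satisfiable in the
\(Y'\)-interpretation, then by the Claim it is so in the \(Y\)-interpretation. It
therefore has a model of size \(\le\kappa\), which is a model in both interpretations.
So \(\lkk(Q,Y')\) is \((\kappa,\kappa)\)-compact. Finally, a common extension of the two
logics can say that \(R\) is a well-ordering with type in \(Y'\setminus Y=F\). This
sentence has models, but none of size \(\le\kappa\). \qed

The absence of a strongest logic does not exclude maximal ones. In the last result we
consider only logics in which each sentence has a vocabulary of size \(<\kappa\), and we
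allow Lindstr\"om quantifiers of any relational vocabulary of size \(<\kappa\). The use
of extendible cardinals to obtain compactness and L\"owenheim-Skolem theorems goes back
to Magidor \cite{Mag71}.

\begin{pro}\label{max}
Assume global choice and let \(\kappa\) be extendible. Then some
\((\kappa,\kappa)\)-compact extension \(\cL\) of \(\lkk\) has \(\LS{<\kappa}\), while no
proper extension of \(\cL\) has \(\LS{<\kappa}\).
\end{pro}

\proof By an {\em embedding} we mean an elementary
\(j:V_{\kappa+1}\to V_{j(\kappa)+1}\) with critical point \(\kappa\). There are
embeddings with \(j(\kappa)\) arbitrarily large. For each of them,
\(\la V_\kappa,\in,B\ra\prec\la V_{j(\kappa)},\in,j(B)\ra\) for all \(B\se V_\kappa\).
Let \(\cal M\) be the family of all sets \(M\se V_\kappa\) of structures of one
relational vocabulary which are closed under isomorphisms within \(V_\kappa\).

A {\em task} consists of a sequence \(\la M_i:i<\kappa\ra\) from \(\cal M\) and a theory
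\(T\se V_\kappa\) in \(\lkk(\{Q_i:i<\kappa\})\) such that, with \(Q_i\) interpreted by
\(M_i\), every subset of \(T\) of size \(<\kappa\) has a model in \(V_\kappa\), but
\(T\) has none. Given a task and an embedding \(j\), the theory
\(T=j(T)\cap V_\kappa\) has a model in \(V_{j(\kappa)}\), with \(Q_i\) interpreted by
\(j(M_i)\). This model has size \(\ge\kappa\), because \(j(M_i)\cap V_\kappa=M_i\). By
elementarity, each subset of \(T\) of size \(<\kappa\) has models of arbitrarily large
size below \(\kappa\). By elementarity again, \(T\) has models of arbitrarily large size
below \(j(\kappa)\).

The tasks form a set, so we can reserve a different cardinal for each of them. Thus we
can choose embeddings \(j_\lambda\), for all cardinals \(\lambda\ge\kappa\), so that
for each task there is \(\lambda\) such that \(T\) has a model of size \(\lambda\) with
\(Q_i\) interpreted by \(j_\lambda(M_i)\). For \(M\in\cal M\), put a structure of size
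\(\lambda\) into \(M^*\) if it is isomorphic to a member of \(M\) (when
\(\lambda<\kappa\)) or of \(j_\lambda(M)\) (when \(\lambda\ge\kappa\)). Let \(\cL\) be
the extension of \(\lkk\) by all the quantifiers \(M^*\).

If a sentence of \(\cL\) has a model of size \(\lambda\ge\kappa\), then the
elementarity of \(j_\lambda\) gives it a model in \(V_\kappa\). So \(\cL\) has
\(\LS{<\kappa}\). Consequently a \(\kappa\)-satisfiable theory of size \(\kappa\) either
has a model of size \(<\kappa\) or determines a task, and in both cases it has a model.

Suppose \(\cL'\) extends \(\cL\) and has \(\LS{<\kappa}\). Let \(\phi\in\cL'\), with
vocabulary in \(V_\kappa\). Let \(M\in\cal M\) be the set of models of \(\phi\) in
\(V_\kappa\), where functions and constants are identified with their graphs. Some
\(\psi\in\cL\) defines \(M^*\). The sentence \(\neg(\phi\leftrightarrow\psi)\) has no
model of size \(<\kappa\), so it has no model at all. Hence \(\cL'\) is a sublogic of
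\(\cL\). \qed

Two questions remain open. We do not know whether the conclusion of Theorem~\ref{rel}
is provable in ZFC. A counterexample would require the existence of \(0^\#\) and, by
\cite{ShVa05}, the failure of \(\diamondsuit(\mbox{WC})\) or of \(2^\kappa=\kappa^+\),
if it is to yield a strongest logic. Nor do we know whether a maximal logic as in
Proposition~\ref{max} exists at every weakly compact cardinal.

\end{document}
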